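\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Proving Relativistic Criticality of a Wess-Zumino Lattice Mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}{\small
We study an atom-molecule mixture on a square lattice, with one Dirac cone and couplings that decay faster than any power. Its low-energy sector is exactly the 2+1-dimensional ${\cal N}=2$ Wess-Zumino model with a smooth vertex cutoff. We prove, at every coupling, that the massless point is a quantum critical point with dynamical exponent $z=1$. On an $L\times L$ torus, the atomic and molecular spectral functions at nonzero momentum set in between $2\pi/L$ and $L^{-1+\epsilon}$, for any $\epsilon>0$ and large $L$. Long-range order takes exactly its classical value and vanishes continuously at this point. There the molecular field connects the two ground states with an amplitude exactly proportional to $L^{-2/3}$.}
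\end{abstract}
\maketitle

{\it Introduction. --} The Wess-Zumino (WZ) model \cite{wz} is the simplest interacting field theory with space-time supersymmetry (SUSY). In 2+1 dimensions its massless version is believed to flow to an interacting fixed point, where the scalar field has dimension $2/3$ \cite{ahiss}.

Lee argued that two copies of this fixed point emerge at a lattice superfluid-insulator transition \cite{Lee}. Yu and Yang proposed an optical lattice with one Dirac cone, in which tuning three parameters of an atom-molecule mixture should give a single copy, massless or massive \cite{YY}. Later proposals use topological surfaces, pair-density waves and spin liquids \cite{later}. These works rest on effective actions and perturbative renormalization. The strongest microscopic evidence we know of is the Monte Carlo study of Li {\em et al.} \cite{LVMY}. It uses hopping that decays as $1/r$, and its scaling analysis assumes $z=1$.

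A separate line of work builds SUSY into the regularization. This gives critical fermion chains \cite{FSB} and a construction of the 1+1-dimensional WZ model on a circle \cite{JLW}. In 2+1 dimensions one can compute lattice counterterms perturbatively \cite{EM}, or keep all supercharges by restricting momenta \cite{KS}. Kadoh and Suzuki justified the latter to all orders of perturbation theory and left its nonperturbative validity open. We know of no proof that a two-dimensional lattice realization of the interacting WZ model is critical.

In this Letter, we give such a proof for an explicit short-ranged mixture. We borrow the momentum restriction of Refs.~\cite{JLW,KS} and the ground-state geometry of Cecotti and Vafa \cite{CV}. The new results are the control of long-range order and the two-sided bound on the excitation energy.

The mechanism is as follows. At the massless point the molecular field acts on the ground states as a nonzero nilpotent matrix. If no low-energy excitation carried momentum, a light cone would force the low-frequency part of this field to commute with its adjoint. But a nilpotent operator that commutes with its adjoint is zero.

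{\it Free Lattice Model. --} Take a periodic $L\times L$ square lattice of unit spacing. Each site carries two atomic orbitals, $\Psi=(\psi,\chi)^T$, and a complex oscillator $\phi$ that describes a molecule and a molecular hole. We write $\phi_x=L^{-1}\sum_ke^{ik\cdot x}\phi_k$, and likewise for $\Psi$. Wave functions depend on the $\phi_k$, and we set $\partial_k=\partial/\partial\phi_k$, so that $\partial_k^\dag=-\bar\partial_k$.

Let $\theta(k)\in[0,1]$ be smooth and even, equal to 1 for $|k|\le1$ and to 0 for $|k|\ge2$. With ${\bf d}=(k_1\theta,k_2\theta,1-\theta)$, define
\begin{equation}
H_{\rm free}=\sum_k\big(-\partial_k\bar\partial_k+|{\bf d}|^2|\phi_k|^2+\Psi_k^\dag\,{\bf d}\cdot\sigma\,\Psi_k\big).
\end{equation}
The only Dirac point is $k=0$. As in Ref.~\cite{YY}, broken time reversal removes the doublers.

{\it Atom-Molecule Model. --} Let $u_k\in[0,1]$ be a smooth even function supported in $|k|<1$, with $u_0=1$. Put $U_x=L^{-2}\sum_ku_ke^{ik\cdot x}$, and let a tilde denote convolution with $U$. For $g>0$ and complex $h$, the Hamiltonian is
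\begin{eqnarray}
H&=&H_{\rm free}+g^2\sum_x\Big|\sum_yU_{x-y}(\tilde\phi_y^2-h)\Big|^2\nonumber\\
&&+\,2g\sum_x(\tilde\phi_x\tilde\chi_x\tilde\psi_x+h.c.).\label{H}
\end{eqnarray}
All kernels decay faster than any power, uniformly in $L$. The source $h$ corresponds to the dimolecule condensate of Ref.~\cite{YY}, and the bare mass is $m=2g|h|^{1/2}$. At $h=0$ there is a U(1) symmetry, $\phi\to e^{2i\alpha}\phi$, $\Psi\to e^{-i\alpha}\Psi$. Its element $Z$ with $\alpha=\pi/2$ survives for all $h$.

Let $\Phi=L^{-2}\sum_x\phi_x$ and $G=gL^2$. Let $\Pi_E$ project onto energies at most $E$. Constants $C$ may depend on $g,u,\theta$, but not on $L$ or $h$. We prove three statements, for every $g>0$.

(A) For all $L$ and $h$, we have $H\ge0$, and there are exactly two zero-energy states. The matrix $M=\Pi_0\Phi\Pi_0$ obeys $M^2=h$. In a basis $|0\rangle,|1\rangle$ of $Z$ eigenstates,
\begin{equation}
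c\equiv|\langle1|\Phi|0\rangle|=G^{-1/3}\,{\cal C}(G^{2/3}|h|).\label{c}
\end{equation}
The function ${\cal C}$ is continuous and independent of $g,L,u,\theta$. It satisfies ${\cal C}(y)^2>y$ and ${\cal C}(0)=3^{1/3}\Gamma(\frac23)/\Gamma(\frac13)$.

(B) In every ground state,
\begin{equation}
c^2\le\langle\Phi^\dag\Phi\rangle\le|h|+C\big(|h|^{1/4}L^{-3/4}+L^{-1}\big).\label{B}
\end{equation}
Hence $\langle\Phi^\dag\Phi\rangle\to|h|$ as $L\to\infty$, and there is no long-range order at $h=0$.

(C) Define the molecular spectral weight at nonzero momentum below energy $\Omega$ by
\begin{equation}
w(\Omega)=\frac1{L^2}\sum_{k\ne0}\sum_{j=0,1}\big(\|\Pi_\Omega\phi_k|j\rangle\|^2+\|\Pi_\Omega\phi_k^\dag|j\rangle\|^2\big).\nonumber
\end{equation}
Fix $0<\epsilon<1$ and $Y>0$. For all large $L$ and all $|h|\le YG^{-2/3}$,
\begin{equation}
w(\Omega)=0\ \ {\rm for}\ \Omega<\frac{2\pi}L,\qquad w(L^{-1+\epsilon})\ge L^{-11}.\label{C}
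\end{equation}
Statement (C) says that $z=1$. The power 11 is not optimized.

{\it Supercharges. --} Modes outside ${\cal K}=\{|k|\le1\}$ do not interact. They form a free system $H_s$ with a unique zero-energy ground state and a gap of at least $1/\sqrt2$. Thus $H=H_0+H_s$, where $H_0$ acts on the modes in ${\cal K}$. From now on momentum sums run over ${\cal K}$.

Let $W=g\sum_x(\tilde\phi_x^3/3-h\tilde\phi_x)$, $W_k=\partial_kW$ and $\kappa_k=k_1+ik_2$. Three momenta in ${\cal K}$ cannot add up to a nonzero reciprocal vector. So $W$ conserves momentum exactly:
\begin{equation}
\sum_k\kappa_k\phi_kW_k=\sum_k\bar\kappa_k\phi_kW_k=0.\label{mom}
\end{equation}
Define
\begin{eqnarray}
Q_1&=&\sum_k(\psi_k^\dag\bar\partial_k+\kappa_k\phi_k\chi_k^\dag+W_k\chi_k),\nonumber\\
Q_2&=&\sum_k(\chi_k^\dag\bar\partial_k+\bar\kappa_k\phi_k\psi_k^\dag-W_k\psi_k).
\end{eqnarray}
For fermionic $a,b$ and bosonic $A,B$, one has $\{aA,bB\}=ab[A,B]+\{a,b\}BA$. Applying this term by term gives
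\begin{gather}
\{Q_\alpha,Q_\beta\}=0,\qquad\{Q_1,Q_1^\dag\}=\{Q_2,Q_2^\dag\}=H_0,\nonumber\\
\{Q_1,Q_2^\dag\}=P_1+iP_2,\label{alg}
\end{gather}
where ${\bf P}=\sum_kk\,(\bar\phi_k\bar\partial_k-\phi_k\partial_k+\Psi_k^\dag\Psi_k)$ is the momentum. Indeed, $Q_1^2$ and $Q_2^2$ are, up to sign, the sums in (\ref{mom}). The terms $\pm\sum W_k\bar\partial_k$ in $\{Q_1,Q_2\}$ cancel. The terms $\sum|W_k|^2$ and $\sum(\partial_lW_k)\chi_l\psi_k+h.c.$ reproduce the interactions in (\ref{H}).

So $H_0$ is the WZ Hamiltonian with a form factor $u$ on its vertices. The supercharges contain a sharp cutoff and are not local, but $H$ is.

Taking the anticommutator of $Q_1-e^{i\alpha}Q_2$ with its adjoint gives $H_0\ge|{\bf P}|$. Ground states therefore have ${\bf P}=0$, and the first half of (\ref{C}) follows.

We will use $[Q_\alpha,\phi_k]=0$ together with
\begin{gather}
[Q_1^\dag,\phi_k]=-\psi_k,\qquad[Q_2^\dag,\phi_k]=-\chi_k,\label{rel}\\
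\{Q_1,\chi_k\}=\kappa_k\phi_k,\quad\{Q_1,\psi_k\}=\bar\partial_k,\quad\{Q_1,\chi_k^\dag\}=W_k.\nonumber
\end{gather}
Since $W_0=gL(\Phi^2-h)+gL^{-1}\sum_{k\ne0}u_k^2\phi_k\phi_{-k}$, these imply
\begin{equation}
\Phi^2-h=\{Q_1,\Lambda\},\quad\Lambda=\frac{\chi_0^\dag}{gL}-\frac1{L^2}\sum_{k\ne0}\frac{u_k^2\phi_{-k}\chi_k}{\kappa_k}.\label{Lam}
\end{equation}

{\it Ground States. --} At fixed $L$, the function $s^2=\sum_k|\kappa_k\phi_k|^2+|W_0|^2$ grows at least quadratically in $\phi$. It is a lower bound for the potential, while the Yukawa term grows only linearly. By the standard theory of confining Schr\"odinger operators with polynomial coefficients, $H_0$ has discrete spectrum. Its eigenfunctions lie in the Schwartz space ${\cal S}$, and its Green's operator preserves ${\cal S}$.

Hence $\ker H_0$ is the cohomology of $Q_1$ on ${\cal S}$, and $\Phi$ acts on this cohomology as $M$. We compute it by the method used for Landau-Ginzburg models \cite{KL}.

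The $\kappa_k\phi_k$ with $k\ne0$ are independent coordinates. So (\ref{mom}) implies $W_k=\sum_{l\ne0}N_{kl}\kappa_l\phi_l$ for $k\ne0$, with an antisymmetric matrix of polynomials $N_{kl}$. For $\Theta=\frac12\sum N_{kl}\chi_k\chi_l$ we find $[Q_1,\Theta]=-\sum_{k\ne0}W_k\chi_k$. Therefore $Q'=e^{-\Theta}Q_1e^\Theta=D+\delta$, where
\begin{equation}
D=\sum_k\psi_k^\dag\bar\partial_k,\qquad\delta=\sum_{k\ne0}\kappa_k\phi_k\chi_k^\dag+W_0\chi_0.\nonumber
\end{equation}

Where $s\ne0$, put $T=\delta^\dag/s^2$. Then $\{Q',T\}=1+\{D,T\}$ is invertible, because $\{D,T\}$ is a matrix function that raises the $\psi$ number. So $K=T\{Q',T\}^{-1}$ obeys $\{Q',K\}=1$. Its derivatives grow at most polynomially at infinity.

Let $\zeta$ be a compactly supported cutoff, equal to 1 near the finite set $s=0$. Then $1-\{Q',(1-\zeta)K\}$ is a compactly supported matrix function. It is homotopic to the identity on both ${\cal S}$ and $C^\infty$, so these spaces have the same cohomology.

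On $C^\infty$, the Dolbeault lemma reduces $Q'$ to $\delta$ acting on holomorphic functions. This is the Koszul complex of the regular sequence $(\phi_{k\ne0},W_0)$, whose cohomology is $\mathbb C[\Phi]/(\Phi^2-h)$. There are thus two ground states, with $M^2=h$ and $M\ne0$, even at $h=0$.

Since $Z$ anticommutes with $M$, it has two opposite eigenvalues on the ground states, and $M$ exchanges the eigenvectors. We label them continuously in $h$, with $M|0\rangle\ne0$ at $h=0$. Then $c>0$ for all $h$, and $|\langle0|M|1\rangle|=|h|/c$.

{\it Ground-State Amplitude. --} We now derive the $tt^*$ equations \cite{CV} for $H_0$. The operator $Q_1+Q_1^\dag$ depends on $h$ through a bounded linear term, and its kernel has constant dimension. So $\Pi_0$ is smooth in $h$.

Let $a,b$ be ground states that depend smoothly on $h$. We have $\partial_hQ_1=G[Q_2^\dag,\Phi]$ and $\partial_{\bar h}Q_1=0$. Differentiating $Q_1a=Q_1^\dag a=0$ gives
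\begin{equation}
H_0\partial_ha=-GQ_1^\dag Q_2^\dag\Phi a,\quad H_0\partial_{\bar h}a=GQ_1Q_2\Phi^\dag a.\label{da}
\end{equation}
At ${\bf P}=0$, Eq.~(\ref{alg}) gives $Q_2Q_1Q_1^\dag Q_2^\dag\Phi a=H_0^2\Phi a$. Hence
\begin{equation}
\langle\partial_ha,(1-\Pi_0)\partial_hb\rangle=G^2\langle\Phi a,(1-\Pi_0)\Phi b\rangle.\nonumber
\end{equation}
The same holds with $h\to\bar h$ and $\Phi\to\Phi^\dag$. The difference of these two expressions is the curvature of the Berry connection $\nabla=\Pi_0\partial$. Using $[\Phi,\Phi^\dag]=0$, we obtain
\begin{equation}
[\nabla_h,\nabla_{\bar h}]=-G^2[M,M^\dag],\qquad[\nabla_{\bar h},M]=0.
\end{equation}
The second equation follows from (\ref{da}) and $Q_1\Phi b=Q_1^\dag\Phi^\dag b=0$.

Choose a local section $e_0\propto|0\rangle$ with $\nabla_{\bar h}e_0=0$, and set $e_1=Me_0$. Then $\partial_h\partial_{\bar h}\ln\|e_j\|^2=G^2\langle j|[M,M^\dag]|j\rangle$. Since $c=\|e_1\|/\|e_0\|$, we get
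\begin{equation}
\partial_h\partial_{\bar h}\ln c^2=2G^2\big(c^2-|h|^2/c^2\big)\label{tt}
\end{equation}
on the whole $h$ plane.

This equation has only one smooth positive solution. For two solutions, $v=\ln(c_1^2/c_2^2)$ obeys
\begin{equation}
\partial_h\partial_{\bar h}v=4G^2\Big(c_1c_2+\frac{|h|^2}{c_1c_2}\Big)\sinh\frac v2.\nonumber
\end{equation}
The bracket is at least $2|h|$. The Keller-Osserman estimate \cite{KO} states that if $\nabla^2v\ge\lambda v^3$ wherever $v>0$ in a disc of radius $r$, then $v\le C/(r\sqrt\lambda)$ at the center. Applied to $\pm v$ with $r=|h|/2$, it gives $v\to0$ as $h\to\infty$. The maximum principle then gives $v=0$. Uniqueness and rescaling prove (\ref{c}).

Next compare $c^2$ with $|h|$, which solves (\ref{tt}) for $h\ne0$. Now $v=\ln(c^2/|h|)$ tends to $+\infty$ at the origin and to 0 at infinity. The strong maximum principle gives $v>0$, that is, ${\cal C}(y)^2>y$.

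In terms of $r=\frac83G|h|^{3/2}$, this $v$ solves $v''+v'/r=\sinh v$. Consider a decaying solution with $v\sim-2\sigma\ln r$ at small $r$, where $0<\sigma<1$. McCoy, Tracy and Wu \cite{MTW} showed that $e^{-v/2}\simeq2^{-3\sigma}r^\sigma\,\Gamma(\frac{1-\sigma}2)/\Gamma(\frac{1+\sigma}2)$ as $r\to0$. Here $\sigma=1/3$, which gives ${\cal C}(0)$ and completes (A).

{\it Order Parameter. --} The operator $\Phi^\dag\Phi=\Phi\Phi^\dag$ commutes with $Z$, and both of its diagonal elements are at least $c^2$. This is the lower bound in (\ref{B}).

For the upper bound, SUSY supplies an infrared bound, which in classical systems comes from reflection positivity \cite{FSS}. For a normalized ground state $a$ and $k\ne0$, Eq.~(\ref{rel}) gives
\begin{equation}
\|\phi_ka\|^2=\frac{\langle Q_1^\dag\phi_ka,\chi_ka\rangle}{\kappa_k}=-\frac{\langle\psi_ka,\chi_ka\rangle}{\kappa_k}\le\frac1{|k|}.\nonumber
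\end{equation}
Since $\|\sum z_k\chi_k\|^2=\sum|z_k|^2$ for any numbers $z_k$, we get
\begin{equation}
\|\Lambda a\|\le\frac1{gL}+\frac1{L^2}\Big(\sum_{k\ne0}|k|^{-3}\Big)^{1/2}\le CL^{-1/2}.\nonumber
\end{equation}

Put $q=\|\Phi a\|^2$. By (\ref{Lam}),
\begin{equation}
\|(\Phi^2-h)a\|^2=-\frac2L\langle\Phi\psi_0a,\Lambda a\rangle\le Cq^{1/2}L^{-3/2}.\nonumber
\end{equation}
Hence $q\le\|\Phi^2a\|\le|h|+Cq^{1/4}L^{-3/4}$. Treating $q\le2|h|$ and $q>2|h|$ separately proves (B).

{\it Field Bounds. --} The bosons are unbounded operators, so a light cone requires control of large fields. Assume $|h|\le1$ and $L\ge3$. We claim that any product $X$ of $n$ site operators (the $\phi_x$, $\partial/\partial\phi_x$, $\Psi_x$ and their adjoints) obeys
\begin{equation}
\|X\Pi_E\|\le C_n\lambda^n,\qquad\lambda=[(1+E)\ln L]^{1/2}.\label{fb}
\end{equation}
Fermions are bounded, and the free gapped modes of $H_s$ satisfy (\ref{fb}) separately. So it suffices to treat $H_0$ and products of the following {\em letters} and their adjoints:
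\begin{equation}
\Phi,\quad\phi'_x=\frac1L\sum_{k\ne0}e^{ik\cdot x}\phi_k,\quad p_x=\frac1L\sum_ke^{ik\cdot x}\bar\partial_k.\nonumber
\end{equation}
The letters commute with each other and with $Q_1$. Let $\mu_n$ be the largest $\|X\Pi_E\|$ over products of at most $n$ letters and adjoints. It is finite because the eigenfunctions lie in ${\cal S}$.

Replace each adjoint in $X$ by the letter itself. This only reorders $X^\dag X$, and the commutators that arise are numbers of modulus at most 1. So $\|X\Pi_E\|^2$ changes by at most $C_n\mu_{n-1}^2$, and we may assume that $X$ contains no adjoints.

By (\ref{rel}), $\phi'_x=\{Q_1,b_x\}$, where $b_x$ is a fermion operator with $\|b_x\|^2=L^{-2}\sum_{k\ne0}|k|^{-2}\le C\ln L$. Likewise, $p_x$ is the anticommutator of $Q_1$ with a fermion operator of norm at most 1. Also $\Lambda=\chi_0^\dag/gL-L^{-2}\sum_x\tilde\phi'_x\tilde b_x$. For $n\ge2$ we can therefore write
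\begin{equation}
X=\{Q_1,X_1\}+X_0,\qquad\|X_1\Pi_E\|\le C\sqrt{\ln L}\,\mu_{n-1}.\nonumber
\end{equation}
Here $X_0=h\Phi^{n-2}$ if $X=\Phi^n$, and $X_0=0$ otherwise.

For a unit vector $\xi$ in the range of $\Pi_E$,
\begin{equation}
\|X\xi\|^2=\langle Q_1^\dag X\xi,X_1\xi\rangle+\langle X\xi,X_1Q_1\xi+X_0\xi\rangle.\nonumber
\end{equation}
Both $Q_1$ and $Q_1^\dag$ preserve this range and have norm at most $\sqrt E$ on it. The commutator of $Q_1^\dag$ with a letter is a bounded fermion operator, apart from the term $-2g\sum_yU_{x-y}\tilde\phi_y^\dag\tilde\chi_y^\dag$ in the case of $p_x$. Hence $\|Q_1^\dag X\xi\|\le(\sqrt E+C_n)\mu_n$.

Altogether, $\mu_n^2\le C_n\lambda\mu_n\mu_{n-1}+C_n\mu_{n-1}^2$. So $\mu_n\le C_n\lambda\mu_{n-1}$ for $n\ge2$. Finally, $\mu_1^2\le\mu_2\le C\lambda\mu_1$ starts the induction, which proves (\ref{fb}).

{\it Light Cone. --} We write $O(L^{-\infty})$ for a quantity smaller than every power of $1/L$, and measure distance in the maximum norm. Let $O$ and $O'$ each be $\tilde\phi$ or $\tilde\phi^\dag$. We claim the Lieb-Robinson bound
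\begin{equation}
\|\Pi_1[O_x(t),O'_y]\Pi_1\|=O(L^{-\infty})\label{lr}
\end{equation}
for $|x-y|\ge L/4$ and $|t|\le L^{1-\epsilon/2}$. The proof removes large fields and then iterates the equations of motion, as is done for anharmonic lattices \cite{LR}. Put $R=L^{\epsilon/10}$.

The $n$-fold commutator of $H$ with $O_x$ is a combination of products of site operators. Their length and the sum of the moduli of their coefficients are bounded uniformly in $L$. By (\ref{fb}), $\|H^nO_x\Pi_1\|$ is at most a power of $\ln L$ for each $n$. Thus
\begin{equation}
\|(1-\Pi_R)O_x\Pi_1\|=O(L^{-\infty}).\label{tail}
\end{equation}

Define $H_R$ in two steps. First delete the entries of range greater than $R$ from $U$ and from the kernels of ${\bf d}$ and $|{\bf d}|^2$. Then replace $\tilde\phi_x$ in the interactions by $\phi^R_x=R\rho(\tilde\phi_x/R)$, where $\rho$ is smooth, compactly supported, and equal to the identity on the unit disc.

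For every $n$, $|z-R\rho(z/R)|\le C|z|^{n+1}/R^n$. At $E=R$, Eq.~(\ref{fb}) costs only a factor $(R\ln L)^{1/2}$ per field. So $(H-H_R)\Pi_R$ and $(\tilde\phi_x-\phi_x^R)\Pi_R$ are $O(L^{-\infty})$. Duhamel's formula gives
\begin{equation}
\|(e^{-iHt}-e^{-iH_Rt})\Pi_R\|\le|t|\,O(L^{-\infty}).\label{duh}
\end{equation}
For $\xi,\eta$ in the range of $\Pi_1$, write
\begin{equation}
\langle\eta,O_x(t)O'_y\xi\rangle=\langle O_x^\dag e^{-iHt}\eta,\,e^{-iHt}O'_y\xi\rangle,\nonumber
\end{equation}
and similarly for the opposite order. By (\ref{tail}) and (\ref{duh}), we may replace $H$ by $H_R$ and $\tilde\phi$ by $\phi^R$ in (\ref{lr}), at a cost $O(L^{-\infty})$.

Let $V$ be $\phi_y^R$ or its adjoint. Let $\gamma_x(t)$ be the largest norm of the commutator of $V$ with a site operator at $x$, evolved with $H_R$. It is finite because the nonlinear terms are bounded. Moreover, $\gamma_x(0)\le C$, and $\gamma_x(0)=0$ for $|x-y|>R$.

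Each Heisenberg equation involves only sites within distance $4R$. Its terms are linear, or are products of fermions and smooth bounded functions of $\tilde\phi$. Writing these functions as Fourier integrals bounds their commutators with $V$ by those of $\tilde\phi$ and $\tilde\phi^\dag$. The cubic force contributes the largest factor, $CR^2$. So for $t>0$,
\begin{equation}
\gamma_x(t)\le\gamma_x(0)+CR^2\int_0^t\max_{|x'-x|\le4R}\gamma_{x'}(t')\,dt',\nonumber
\end{equation}
and likewise for $t<0$. Iteration bounds $\|[\phi_x^R(t),V]\|$ by
\begin{equation}
C\sum_{j\ge L/(20R)}(CR^2|t|)^j/j!\,.\nonumber
\end{equation}
This is $O(L^{-\infty})$, since $R^3|t|/L\le L^{-\epsilon/5}$. Equation (\ref{lr}) follows.

{\it Critical Spectrum. --} We now prove the second half of (\ref{C}). Put $\Omega=1/\tau=L^{-1+\epsilon}$, and suppose that $w(\Omega)<L^{-11}$. We write $\approx$ for equality up to $L^{-11/2}$ times a fixed power of $\ln L$.

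As in Hastings' gap bounds \cite{Has}, we filter in time. Let $f$ be a real Schwartz function with $\int f=1$, whose Fourier transform is supported in $[-1,1]$. Define
\begin{equation}
A_x=\int ds\,f(s)\,\tilde\phi_x(\tau s),\qquad A'_x=\tau[H,A_x].\nonumber
\end{equation}
The operator $A'_x$ has the same form as $A_x$, with $f$ replaced by $if'$. Below, $B_x$ and $\hat B_x$ denote any of $A_x,A'_x$ and their adjoints, and $B$ is the average of $B_x$ over $x$.

These operators change the energy by at most $\Omega$. Products of up to four of them therefore keep a ground state in the range of $\Pi_1$. There their norms are at most powers of $\ln L$, by (\ref{fb}). Equation (\ref{lr}) and the rapid decay of $f$ give $\Pi_1[B_x,\hat B_y]\Pi_1\approx0$ for $|x-y|\ge L/4$.

Call a vector $\xi$ {\em uniform} if $B_x\xi\approx B\xi$ for all $x$ and $B$. The state $a=|0\rangle$ is uniform, because $\|(B_x-B)a\|^2\le Cw(\Omega)$. If $\xi$ is uniform and $|x-y|\ge L/4$, then
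\begin{equation}
B_x\hat B\xi\approx B_x\hat B_y\xi\approx\hat B_yB_x\xi\approx\hat B_yB\xi.\label{unif}
\end{equation}
Averaging over $x$ at fixed $y-x$ gives $B\hat B\xi\approx\hat BB\xi$. Any two sites $x,x'$ share a site $y$ that is at least $L/4$ from both. So (\ref{unif}) also shows that $\hat B\xi$ is uniform. By induction, the factors in a product of up to four averaged operators acting on $a$ can be reordered freely, up to $\approx$.

Now let $\xi=(A^2-h)a$. Since $Ha=0$,
\begin{eqnarray}
\langle\xi,H\xi\rangle&\le&\langle a,A^{\dag2}HA^2a\rangle+\langle a,A^2HA^{\dag2}a\rangle\nonumber\\
&=&\Omega\,\langle a,[A^{\dag2},A'A+AA']a\rangle\approx0.\label{en}
\end{eqnarray}
SUSY converts this small energy into a small norm. From $[H,\Phi]=-\{Q_1,\psi_0\}/L$ we get $A-\Phi=\{Q_1,\beta\}$, where
\begin{equation}
\beta=-\frac iL\int ds\,f(s)\int_0^{\tau s}\psi_0(t)\,dt,\qquad\|\beta\|\le C.\nonumber
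\end{equation}
Both $A$ and $\Phi$ commute with $Q_1$. Together with (\ref{Lam}), this gives
\begin{equation}
\xi=Q_1\eta,\qquad\eta=\Pi_1(A\beta+\beta\Phi+\Lambda)a.\nonumber
\end{equation}
The projector may be inserted because $\Pi_1\xi=\xi$. By (\ref{fb}), $\|\eta\|$ is at most a power of $\ln L$. Since $\|\xi\|^2=\langle Q_1^\dag\xi,\eta\rangle$, Eq.~(\ref{en}) yields
\begin{equation}
\|\xi\|^4\le\langle\xi,H\xi\rangle\,\|\eta\|^2\approx0.\nonumber
\end{equation}

On the other hand, $|\langle1|A|0\rangle|=c$. Therefore
\begin{equation}
c^4\le\|Aa\|^4\le\|A^\dag Aa\|^2\approx\|A^2a\|^2\le(|h|+\|\xi\|)^2.\nonumber
\end{equation}
It follows that $c^2-|h|$ is at most $L^{-11/8}$ times a power of $\ln L$. But (A) gives
\begin{equation}
c^2-|h|\ge g^{-2/3}L^{-4/3}\min_{0\le y\le Y}\big[{\cal C}(y)^2-y\big],\nonumber
\end{equation}
and the minimum is positive. Since $11/8>4/3$, this is a contradiction for large $L$. This proves (C).

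{\it Nonrenormalization. --} The atoms share the molecular threshold. For $k\in{\cal K}$ and a ground state $a$, we have $\psi_ka=-Q_1^\dag\phi_ka$ and $Q_1\phi_ka=0$. Hence
\begin{equation}
\langle\psi_ka,\delta(\omega-H)\psi_ka\rangle=\omega\,\langle\phi_ka,\delta(\omega-H)\phi_ka\rangle.
\end{equation}
The same holds for $\chi_k$ and for the adjoints. This identity is an exact spectroscopic signature of SUSY.

Reference \cite{YY} states more: that both Green's functions keep their free form. The standard nonrenormalization theorem protects only the superpotential \cite{GSR}, which here appears as $M^2=h$. Statement (C) shows nonperturbatively that the stronger claim fails in our model.

To see this, take $h$ small and $L\simeq g^{-1/2}|h|^{-3/4}$. Free propagators would have no weight below $m\propto|h|^{1/2}$. We instead find weight at nonzero momentum below $|h|^{3/4-\epsilon}$, for every $\epsilon>0$ once $h$ is small enough. In this finite-size sense, the correlation-length exponent for $h$ is at least $3/4$. This is the value expected at the WZ fixed point, and it excludes the mean-field value $1/2$.

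At $h=0$, Eq.~(\ref{c}) gives the zero-frequency part of the molecular correlation function exactly. It scales as $L^{-4/3}$, as expected for a field of dimension $2/3$. If one writes $\langle\Phi^\dag\Phi\rangle\sim L^{-1-\eta_\phi}$ as in Ref.~\cite{LVMY}, then (B) gives $0\le\eta_\phi\le1/3$.

We have not proved that $\eta_\phi=1/3$, or that the scaling limit is conformal. Nor have we bounded the zero-momentum gap from below, or determined the infinite-volume mass at $h\ne0$.

{\it Experimental Challenges. --} No parameter in (\ref{H}) has to be located by a search. The critical point lies at $h=0$ for every $g$, and no counterterm is needed. By the argument for (\ref{duh}), the couplings may also be cut at range $L^\delta$ for any $\delta>0$. This changes the evolution of low-energy states by $O(L^{-\infty})$ over polynomial times.

The remaining difficulty is to engineer the prescribed hopping and form factors, and the relation between the two interactions. We give no laser scheme for this, and our results do not cover errors that break SUSY. An experiment could test its calibration against Eq.~(\ref{c}), which holds at every size and coupling and has no fitting parameter.

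\end{document}
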